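\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\fp}[1]{\left\langle #1\right\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\bd}{\bar d}

\begin{document}

\title{Novikov coordinates for the Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a Gaussian coordinate system for the Kerr metric whose initial surface is a Cauchy surface of the Kerr--Kruskal manifold. For every spin $0<a<M$, the observers released from the Boyer--Lindquist slice $t=0$ cover the region $r>a^2/M$ exactly once. This region contains both exteriors, the event horizons, the bifurcation sphere and parts of the black and white holes. No equatorially symmetric Gaussian system reaches a smaller radius. As a consequence we obtain the exact lifetime of the geodesic slicing of Kerr, which generalizes the Schwarzschild value $\pi M$. We also prove, without assuming symmetry or separability, that Schwarzschild is the only subextremal Kerr--Newman black hole whose whole Kruskal manifold admits a Gaussian system.
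\end{abstract}

\maketitle

\section{Introduction}

A cloud of freely falling clocks, synchronized on a spacelike surface, provides one of the simplest descriptions of a spacetime. The resulting coordinates are called \emph{Gaussian} or \emph{synchronous}. They always exist near the initial surface, but they fail when the world lines cross. How much of a spacetime they can describe is therefore a global question.

The Schwarzschild solution has two classical Gaussian systems. The observers of Lema\^itre \cite{lemaitre} fall from infinity and cover one exterior and the black hole. Those of Novikov \cite{novikov} are released from rest on the Einstein--Rosen bridge, which is a Cauchy surface, and they cover the whole Kruskal manifold.

For the Kerr metric, Novello and Bittencourt \cite{nb} obtained a three-parameter family of Gaussian systems from Carter's separated solution of the Hamilton--Jacobi equation \cite{carter}. They concluded that no member of the family covers the whole manifold, and noted that their hypersurfaces are not Cauchy surfaces. The observers falling from rest at infinity also underlie the unit-lapse charts of Doran \cite{doran}, Nat\'ario \cite{natario} and Baines \emph{et al.} \cite{baines} (see also \cite{bini}), and the synchronous charts of Khatsymovsky \cite{khats} and Sorge \cite{sorge}. These are analogues of the Lema\^itre system. They describe one ingoing patch, including points beyond the inner horizon, but they miss the white hole, the second exterior and the bifurcation sphere. To our knowledge, no analogue of the Novikov system has been established for a rotating black hole.

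We call a smooth function $S$ a \emph{Gaussian time} if
\begin{equation}\label{hj}
g^{\mu\nu}\,\partial_\mu S\,\partial_\nu S=1 ,
\end{equation}
in signature $(+,-,-,-)$. The time coordinate of any Gaussian system is of this kind. Let $\cK$ be the Kerr--Kruskal manifold for $0<a<M$. It consists of two exteriors, the black hole and the white hole, together with the horizons joining them, and it ends at the inner horizons $r=r_-$. Let $\cB$ be its bifurcation sphere, and let $\Sigma$ be the Cauchy surface formed by $\cB$ and the two slices $t=0$. Put
\begin{equation}
r_c=\frac{a^2}{M},\qquad r_-<r_c<M<r_+ .
\end{equation}
The purpose of this work is to prove the following statements.
\begin{enumerate}
\item[(A)] The timelike geodesics normal to $\Sigma$, followed in both directions until they reach $r=r_c$, pass exactly once through each point of $\{r>r_c\}\subset\cK$. Proper time and initial position form an analytic Gaussian coordinate system on this whole region.
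\item[(B)] Let $r_-\le r_1<r_c$. No Gaussian time on $\{r>r_1\}\subset\cK$ is invariant under $\theta\to\pi-\theta$, and none is constant on $\cB$.
\item[(C)] The slicing with unit lapse and zero shift that starts from $\Sigma$ is regular for $|\tau|<\tau_*$ and degenerates at $|\tau|=\tau_*$, where
\begin{equation}\label{taustar}
\tau_*=M\left(\pi-\arcsin\frac aM\right)+a\sqrt{1-\frac{a^2}{M^2}} .
\end{equation}
\item[(D)] There is no Gaussian time on all of $\cK$. The same is true for every Kerr--Newman black hole of charge $e$ with $0<a^2+e^2<M^2$.
\end{enumerate}

In our congruence the energy and the Carter constant change from one observer to the next, so the Gaussian time is not a separated solution of Eq.~(\ref{hj}). A position-dependent separation constant was used earlier by Pretorius and Israel \cite{pi}, for a caustic-free congruence of light rays. Here the radial and polar motions are coupled through the proper time, and the main task is to show that this coupling produces no caustic before $r_c$. We reduce the task to a pointwise inequality between algebraic functions.

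Section~\ref{sec:gen} collects some standard tools, and Sec.~\ref{sec:app} defines the coordinates. Statements (A)--(C) are proved in Sec.~\ref{sec:comp}, and (D) in Sec.~\ref{sec:kn}. The appendix verifies the elementary inequality on which (A) rests.

\section{Gaussian systems and focal points}\label{sec:gen}

Let $c_p(\tau)$ be the future-directed unit-speed geodesic that leaves a spacelike hypersurface $\Sigma$ orthogonally at $p$. Wherever the map
\begin{equation}\label{exp}
(\tau,p)\longmapsto c_p(\tau)
\end{equation}
is a diffeomorphism, it gives coordinates with $g_{\tau\tau}=1$ and $g_{\tau i}=0$, by the Gauss lemma. Its differential is singular exactly at the \emph{focal points}. These are the points where a Jacobi field produced by a nonzero displacement of $p$ vanishes.

\subsection{Stability of focal points}\label{sec:stab}

We use the following facts about the second variation of length, for variations of $c_p|_{[0,\tau_2]}$ that start on $\Sigma$ and keep the final point fixed (\cite{oneill1}, Theorem 10.34). On piecewise smooth fields orthogonal to $c_p$, it is negative definite if there is no focal point in $(0,\tau_2]$. It takes a positive value if there is a focal point in $(0,\tau_2)$.

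In parallel frames, the coefficients of the second variation depend continuously on $p$. Hence, if $c_p$ has a focal point in $(0,\tau_2)$, every sufficiently close normal geodesic has one in $(0,\tau_2]$. To exclude focal points from an open set of pairs $(\tau,p)$ of the form $0<\tau<\tau_c(p)$, with $\tau_c$ continuous, it is therefore enough to treat a dense set of initial points.

\subsection{An obstruction to Gaussian times}\label{sec:obs}

Let $S$ be any Gaussian time. The integral curves of $n=\nabla S$ are unit-speed geodesics. Along one of them, let $(\cdot\,,\cdot)=-g$ be the positive product on $n^\perp$, and let a prime denote the covariant derivative. The operator $HX=\nabla_Xn$ is symmetric and satisfies the Riccati equation $H'+H^2+\mathcal R=0$, where $J''+\mathcal RJ=0$ is the Jacobi equation. For a Jacobi field $J\perp n$ we obtain the classical Picone identity
\begin{equation}
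F=(J,J'-HJ),\qquad F'=|J'-HJ|^2 .
\end{equation}

Suppose that $J\not\equiv0$ and $J(\tau_0)=0$. Then $F(\tau_0)=0$ and $F'(\tau_0)>0$, so $F>0$ at all later times. In particular \emph{$J$ cannot vanish again} while the geodesic stays in the domain of $S$. Moreover $F^2\le|J|^2F'$, which gives
\begin{equation}\label{obs}
\int_{\tau_2}^{\tau_1}\frac{d\tau}{|J|^2}\le\frac1{F(\tau_2)}<\infty
\end{equation}
whenever $\tau_0<\tau_2<\tau_1$ and the geodesic lies in that domain for $\tau_0\le\tau<\tau_1$.

\section{Applications}\label{sec:app}

\subsection{The Schwarzschild metric}

We first recall Novikov's construction \cite{novikov}. An observer released at $r_0\ge2M$ follows the cycloid
\begin{equation}
r=\frac{r_0}2(1+\cos\eta),\qquad \tau=\sqrt{\frac{r_0^3}{8M}}\,(\eta+\sin\eta),\qquad|\eta|<\pi .
\end{equation}
With $r_0=2M(1+\ell^2)$, $\ell\in\mathbb R$, the line element is
\begin{equation}
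ds^2=d\tau^2-16M^2(1+\ell^2)\left(\frac{\partial r}{\partial r_0}\right)^2d\ell^2-r^2d\Omega^2 .
\end{equation}
At fixed $\tau$,
\begin{equation}
\frac{\partial r}{\partial r_0}=\frac{1+\cos\eta}2+\frac34\,\frac{\sin\eta\,(\eta+\sin\eta)}{1+\cos\eta}>0 ,
\end{equation}
so the system is regular up to the singularity. The first observers reach $r=0$ at $\tau=\pi M$.

\subsection{The Kerr metric}\label{sec:kerr}

In Boyer--Lindquist coordinates,
\begin{equation}\label{kerr}
ds^2=\frac{\Delta}{\rho^2}\left(dt-a\sin^2\theta\,d\phi\right)^2-\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\phi-a\,dt\right]^2-\rho^2\left(\frac{dr^2}\Delta+d\theta^2\right),
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. We write $\Omega_\pm=a/(r_\pm^2+a^2)$.

We need the following standard properties of $\cK$ \cite{bl,carter,oneill2}. It is $\mathbb R^2\times S^2$, with Kruskal coordinates $(U,V)$ and angles $(\theta,\phi-\Omega_+t)$, and the metric is analytic. The radius is a decreasing function of $UV$ with range $(r_-,\infty)$. A timelike geodesic can leave $\cK$ in finite proper time only through $r=r_-$. The Killing field $\partial_t+\Omega_+\partial_\phi$ is a constant multiple of $V\partial_V-U\partial_U$. Its flow fixes $\cB=\{U=V=0\}$ and boosts the planes normal to $\cB$. The surface $\Sigma=\{U+V=0\}$ is a spacelike Cauchy surface of $\cK$; a proof is given in Appendix C of \cite{ghw}.

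A timelike geodesic with axial angular momentum $L=0$, energy $E$ and Carter constant $K\ge0$ satisfies \cite{carter}
\begin{equation}\label{carter}
\rho^4\left(\frac{dr}{d\tau}\right)^2=E^2(r^2+a^2)^2-\Delta(r^2+K),\qquad
\rho^4\left(\frac{d\theta}{d\tau}\right)^2=K-a^2\cos^2\theta-a^2E^2\sin^2\theta .
\end{equation}
The geodesics normal to $\Sigma$ have $L=0$, and they start at $(r_0,\theta_0,\phi_0)$ with $dr/d\tau=d\theta/d\tau=0$. Since $E$ and $L$ both vanish at a pole of $\cB$, while they cannot both vanish in an exterior, no congruence with fixed $E$ and $L$ could replace this one.

Throughout, a subscript $0$ denotes a value at the initial point. Define
\begin{equation}
y=a\cos\theta,\qquad k=y_0^2,\qquad q=r^2+k,\qquad B=r(r^2+a^2),\qquad \nu=\frac{\Delta_0q_0}{B_0}\ge0 .
\end{equation}
The initial conditions give $K=k+E^2(a^2-k)$. The radial polynomial in Eq.~(\ref{carter}) then equals $2ME^2B-(1-E^2)\Delta q$, and its vanishing at $r_0$ gives $E^2=\nu/(2M+\nu)$. Let a dot denote the derivative with respect to the rescaled Mino time \cite{mino} defined by $d\sigma=\sqrt{1-E^2}\,d\tau/\rho^2$ and $\sigma_0=0$. We obtain
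\begin{equation}\label{motion}
\dot r^2=R\equiv\nu B-\Delta q,\qquad \dot y^2=(a^2-y^2)(k-y^2),
\end{equation}
\begin{equation}\label{tau}
\tau=\sqrt{1+\frac\nu{2M}}\;T,\qquad T=\int_0^\sigma(r^2+y^2)\,d\sigma .
\end{equation}
As usual, Eqs.~(\ref{motion}) are understood together with their second-order forms, such as $\ddot r=\frac12\partial_rR$. In this form they hold across the horizons and for the geodesics that start on $\cB$. The functions $r$ and $y$ are even and analytic in $\sigma$.

In the exterior where $E>0$, the remaining coordinates are
\begin{equation}\label{tphi}
t=\sqrt{\frac\nu{2M}}\int_0^\sigma\frac{\cA}\Delta\,d\sigma,\qquad
\phi=\phi_0+\sqrt{\frac\nu{2M}}\int_0^\sigma\frac{2Mar}\Delta\,d\sigma ,
\end{equation}
with $\cA=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. The two halves of $\Sigma$ are labelled together by $r_0=M+\sqrt{M^2-a^2}\cosh\ell$, $\ell\in\mathbb R$. Equations (\ref{motion})--(\ref{tphi}) define the coordinates $(\tau,\ell,\theta_0,\phi_0)$ by quadratures. If $\bd$ is the differential at fixed $\tau$, the line element is
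\begin{equation}\label{line}
ds^2=d\tau^2+\frac{\Delta\rho^2}{\cA}\,\bd t^2-\frac{\cA\sin^2\theta}{\rho^2}\left(\bd\phi-\frac{2Mar}{\cA}\,\bd t\right)^2-\rho^2\left(\frac{\bd r^2}\Delta+\bd\theta^2\right).
\end{equation}
The poles at $\Delta=0$ cancel in Eq.~(\ref{line}), because it is the pullback of the analytic metric of $\cK$ by the analytic map (\ref{exp}).

\section{Completeness of the coordinate system}\label{sec:comp}

The reflections $(t,\phi)\to(-t,-\phi)$ and $\theta\to\pi-\theta$ are isometries that preserve $\Sigma$. We may therefore take $\tau>0$ and $y_0\ge0$. The equations for $r$, $y$ and $\tau$ are the same for both halves of $\Sigma$.

\subsection{The fall to $r_c$}\label{sec:fall}

Introduce
\begin{equation}
u=\frac1r,\qquad D=1-2Mu+a^2u^2,\qquad h=\frac{u(1+a^2u^2)}{1+ku^2},\qquad Y=M-a^2u .
\end{equation}
The radial equation becomes
\begin{equation}\label{ueq}
\dot u^2=(1+ku^2)(\nu h-D),\qquad \nu=D_0/h_0 .
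\end{equation}
The condition $r\ge r_c$ is equivalent to $Y\ge0$, and $Y_0>0$. Since $k\le a^2$, the ratio $h/u$ is nondecreasing, so $h$ is increasing. Also $dD/du=-2Y$. It follows that $\partial\nu/\partial r_0>0$.

We have $D_0-D=(u-u_0)(Y_0+Y)=(Y_0^2-Y^2)/a^2$. Therefore
\begin{equation}\label{gamma}
\nu h-D=\gamma\,\frac{Y_0^2-Y^2}{a^2},\qquad
\gamma=1+\frac{\nu\,[h]}{Y_0+Y}\ge1,\qquad [h]=\frac{h-h_0}{u-u_0}.
\end{equation}
Equation (\ref{ueq}) is then solved by
\begin{equation}\label{eta}
Y=Y_0\cos\eta,\qquad \dot\eta=a\sqrt w,\qquad w=(1+ku^2)\gamma\ge1,
\end{equation}
where $\eta$ is odd in $\sigma$. Thus $r$ decreases strictly and reaches $r_c$, with nonzero speed, at $\eta=\pi/2$. The corresponding proper time $\tau_c(p)$ is finite and continuous on $\Sigma$.

For $0<k<a^2$ the polar equation is solved by
\begin{equation}\label{psi}
y=\sqrt k\cos\psi,\qquad \dot\psi=\beta\equiv\sqrt{a^2-k\cos^2\psi}\le a ,
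\end{equation}
where $\psi$ is also odd in $\sigma$. Comparing the two phases, we find that during the fall
\begin{equation}\label{order}
0<\psi\le a\sigma\le\eta\le\frac\pi2 .
\end{equation}

\subsection{The condition for a focal point}

In this subsection and the next we assume $\nu>0$ and $0<k<a^2$. These conditions hold on a dense subset of the part $y_0\ge0$ of $\Sigma$, and there $(\nu,k,\phi_0)$ are local coordinates.

For an even function $f(\sigma)$ with at most a double pole at $\sigma=0$, let $\fp f$ denote its odd primitive. This is Hadamard's finite part of $\int_0^\sigma f\,d\sigma$, and it is the ordinary integral when $f$ is regular. We define
\begin{equation}
Z=-\fp{\frac1{k-y^2}} .
\end{equation}

Let $\delta$ denote a variation of $(\nu,k)$ at fixed $\sigma$, and put $\delta R=B\,\delta\nu-\Delta\,\delta k$. Varying $\dot r^2=R$ and using $\ddot r=\frac12\partial_rR$ gives $d(\delta r/\dot r)/d\sigma=\delta R/2R$. The function $\delta r/\dot r$ is odd. Treating $y$ in the same way, we get
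\begin{equation}\label{var}
\frac{\delta r}{\dot r}=\frac12\fp{\frac{\delta R}R},\qquad \frac{\delta y}{\dot y}=-\frac12Z\,\delta k .
\end{equation}
An integration by parts, with $\fp{y^2/(k-y^2)}=-kZ-\sigma$, gives
\begin{equation}\label{varT}
\delta T=r^2\frac{\delta r}{\dot r}+y^2\frac{\delta y}{\dot y}-\frac12\fp{\frac{r^2\,\delta R}R}+\frac12(kZ+\sigma)\,\delta k .
\end{equation}
No constant of integration appears, since both sides are odd.

Suppose that there is a focal point with $0<\eta\le\pi/2$. A displacement of $\phi_0$ alone produces the Jacobi field $\partial_\phi$, which does not vanish because $y^2\le k<a^2$. Hence the focal point comes from a displacement with $(\delta\nu,\delta k)\ne(0,0)$. The values of $r$, $y$ and $\tau$ are stationary there, so for some $\delta\sigma$
\begin{equation}
\delta\sigma=-\frac{\delta r}{\dot r}=-\frac{\delta y}{\dot y},\qquad
\delta T+\rho^2\delta\sigma+\frac{T\,\delta\nu}{2(2M+\nu)}=0 .
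\end{equation}
By Eqs.~(\ref{var}) and (\ref{varT}), these conditions give
\begin{equation}\label{two}
\fp{\frac{\delta R}R}=-Z\,\delta k,\qquad
\fp{\frac{q\,\delta R}R}=\sigma\,\delta k+\frac{T\,\delta\nu}{2M+\nu}.
\end{equation}

Since $\Delta=(\nu B-R)/q$, we can write
\begin{equation}
\delta R=Bv+\frac Rq\,\delta k,\qquad v=\delta\nu-\frac{\nu\,\delta k}q .
\end{equation}
Equations (\ref{two}) become
\begin{equation}
\fp{\frac{Bv}R}=-\left(Z+\int_0^\sigma\frac{d\sigma}q\right)\delta k,\qquad
\fp{\frac{Bqv}R}=\frac{T\,\delta\nu}{2M+\nu}.
\end{equation}
Multiplying the first by $-\nu\,\delta k$ and the second by $\delta\nu$, and adding, we find that a focal point requires
\begin{equation}\label{focal}
\fp{\frac{Bqv^2}R}=\frac{T\,\delta\nu^2}{2M+\nu}+\nu\,\delta k^2\left(Z+\int_0^\sigma\frac{d\sigma}q\right).
\end{equation}

\subsection{Absence of focal points}\label{sec:est}

We now show that the left side of Eq.~(\ref{focal}) is strictly smaller than the right side. We use the abbreviations
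\begin{equation}\label{abbr}
\lambda=\frac r{r_0},\qquad z=\frac{a^2}{r_0^2},\qquad \mu=1-\frac1\gamma,\qquad
j=\frac{1-z}{2(1+z)},\qquad m=\frac z{1-z} .
\end{equation}
For $0<\eta\le\pi/2$, each of $\lambda$, $z$ and $\mu$ lies in $(0,1)$.

\subsubsection{The radial motion}

Let $b=r+a^2/r$, so that $u^4Bq=b(1+ku^2)$. Equations (\ref{ueq})--(\ref{eta}) give
\begin{equation}\label{G}
\frac{Bq}R\,d\sigma=\frac a{Y_0^2}\,\frac{G\,d\eta}{\sin^2\eta},\qquad
G=\frac{b}{\gamma^{3/2}\sqrt{1+ku^2}} .
\end{equation}
The first step is to show that $G$ stays below its initial value by a definite amount.

A direct computation gives
\begin{equation}
[h]-\frac{dh}{du}(u_0)=\frac{(a^2-k)(u-u_0)\left[2u_0+u(1-ku_0^2)\right]}{(1+ku^2)(1+ku_0^2)^2}\ge0 ,
\end{equation}
because $ku_0^2\le z<1$. By Eq.~(\ref{gamma}), it follows that $\gamma_0-1\le(\gamma-1)(Y_0+Y)/2Y_0$. Equivalently,
\begin{equation}
\frac{\gamma_0}\gamma\le1-\chi,\qquad
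\chi=\mu\,\frac{Y_0-Y}{2Y_0}=\mu(1-\lambda)\frac{a^2u}{2Y_0}\le\frac12 .
\end{equation}
By convexity, $(1-\chi)^{3/2}\le1-\frac54\chi$ on $[0,\frac12]$. Using also $u\ge u_0$ and $b_0-b=(1-\lambda)(r_0-a^2u)$, we obtain
\begin{equation}\label{gap0}
1-\frac G{G_0}\ge1-\frac b{b_0}\left(1-\frac54\chi\right)
=(1-\lambda)\left[\frac{r_0-a^2u}{b_0}+\frac54\,\mu\,\frac{a^2bu}{2Y_0b_0}\right].
\end{equation}

The conditions $r\ge r_c$ and $\Delta_0\ge0$ read $a^2u\le M\le b_0/2$. They imply
\begin{equation}
\frac{r_0-a^2u}{b_0}\ge\frac{r_0}{b_0}-\frac12=j,\qquad 2Y_0\le b_0-2a^2u_0=r_0(1-z).
\end{equation}
Moreover $bu=1+a^2u^2\ge b_0u_0$, so $a^2bu/(2Y_0b_0)\ge m$. Equation (\ref{gap0}) thus yields
\begin{equation}\label{gap}
1-\frac G{G_0}\ge(1-\lambda)\left(j+\frac54\,\mu m\right)>0 .
\end{equation}

Since $\eta$ is odd in $\sigma$, the odd primitive may be computed in the variable $\eta$:
\begin{equation}
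\fp{\frac{Bqv^2}R}=\frac a{Y_0^2}\left[-G_0v_0^2\cot\eta+\int_0^\eta\frac{Gv^2-G_0v_0^2}{\sin^2\eta}\,d\eta\right].
\end{equation}
The first term in the bracket is not positive. For the second we use
\begin{equation}
Gv^2-G_0v_0^2=\frac{G\,(v-v_0)^2}{1-G/G_0}-\frac{(Gv-G_0v_0)^2}{G_0-G},\qquad
v-v_0=-\frac{\nu\,\delta k}q\left(1-\frac q{q_0}\right).
\end{equation}
Dropping the negative square and returning to $\sigma$, we find
\begin{equation}\label{upper}
\fp{\frac{Bqv^2}R}\le\nu\,\delta k^2\int_0^\sigma\frac\Lambda q\,d\sigma,\qquad
\Lambda=\frac{\nu B}R\,\frac{(1-q/q_0)^2}{1-G/G_0} .
\end{equation}

By Eq.~(\ref{gamma}) we have $\mu=\nu(h-h_0)/(\nu h-D)$. As $h/u$ is nondecreasing,
\begin{equation}
\frac{\nu B}R=\frac{\nu h}{\nu h-D}=\frac{\mu h}{h-h_0}\le\frac\mu{1-\lambda} .
\end{equation}
Also $0\le1-q/q_0\le1-\lambda^2$. Together with Eq.~(\ref{gap}), these bounds give
\begin{equation}\label{Lam}
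\Lambda\le\frac{(1+\lambda)^2}{j/\mu+\frac54m} .
\end{equation}

\subsubsection{The polar motion}

Put $\alpha=\sqrt{a^2-k}$, so that $k-y^2=k\sin^2\psi=\beta^2-\alpha^2$. Then
\begin{equation}\label{Z}
Z=\frac{\cot\psi}{k\alpha}+\int_0^\sigma\frac{d\sigma}{\alpha(\alpha+\beta)} .
\end{equation}
Indeed, both sides are odd, and by Eq.~(\ref{psi}) they have the same derivative. We have $\alpha(\alpha+\beta)\le2a^2$. Equations (\ref{eta}) and (\ref{order}) give
\begin{equation}
\cot\psi\ge\frac\pi2-\psi\ge\eta-a\sigma=a\int_0^\sigma(\sqrt w-1)\,d\sigma .
\end{equation}
Hence
\begin{equation}\label{lower}
Z+\int_0^\sigma\frac{d\sigma}q\ge\int_0^\sigma\frac\Gamma q\,d\sigma,\qquad
\Gamma=1+\frac q{2a^2}+\frac{aq}{k\alpha}(\sqrt w-1).
\end{equation}

To bound $\Gamma$, set $x=\sqrt\gamma$ and $\zeta=r^2/a^2=\lambda^2/z$. Then $\sqrt w-1\ge(\sqrt{1+ku^2}-1)+(x-1)$. Since $\alpha\le a$ and $k\alpha=(a^2-\alpha^2)\alpha\le2a^3/3\sqrt3<\frac25a^3$, we have
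\begin{equation}
\frac{aq}{k\alpha}\left(\sqrt{1+ku^2}-1\right)\ge\frac{1+ku^2}{1+\sqrt{1+ku^2}}\ge\frac12,\qquad
\frac{aq}{k\alpha}\ge1+\frac52\zeta .
\end{equation}
Using also $q/2a^2\ge\zeta/2$, we obtain
\begin{equation}\label{Gam}
\Gamma\ge x+\frac12+\zeta\left(\frac52x-2\right).
\end{equation}

\subsubsection{Comparison}

In the appendix we prove that the right side of Eq.~(\ref{Gam}) is strictly larger than the right side of Eq.~(\ref{Lam}). Thus $\Lambda<\Gamma$ along the whole fall.

If $\delta k\ne0$, Eqs.~(\ref{upper}) and (\ref{lower}) show that the left side of Eq.~(\ref{focal}) is strictly smaller than its last term, while the remaining term is nonnegative. If $\delta k=0$, then $\delta\nu\neq0$; the left side is nonpositive and the right side is positive. In both cases Eq.~(\ref{focal}) fails.

We have excluded focal points for $\nu>0$ and $0<k<a^2$. By Sec.~\ref{sec:stab}, the conclusion extends to the geodesics that start on the axis, on the equator or on $\cB$: no normal geodesic has a focal point with $|\tau|<\tau_c(p)$.

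\subsection{The global chart}

The map (\ref{exp}) is now known to be an analytic local diffeomorphism from the connected open set $\mathcal D=\{(\tau,p):|\tau|<\tau_c(p)\}$ into $\{r>r_c\}$. We claim that it is proper.

Let $C\subset\{r>r_c\}$ be compact, and choose $r_2\in(r_c,r_+)$ with $r\ge r_2$ on $C$. Because $\Sigma$ is a Cauchy surface, its points that are causally related to $C$ form a compact set $C'$. The preimage of $C$ is a closed subset of
\begin{equation}
\{(\tau,p):\ p\in C',\ |\tau|\le\tau_2(p)\},
\end{equation}
where $\tau_2(p)<\tau_c(p)$ is the time at which $c_p$ reaches $r_2$. Since $\tau_2$ is continuous, this set is compact, and the claim follows.

A proper local diffeomorphism between connected manifolds is a covering map. The target is the product of $S^2$ with a star-shaped plane region $UV<\mathrm{const}$, so it is simply connected. The map (\ref{exp}) is therefore a diffeomorphism of $\mathcal D$ onto $\{r>r_c\}$. This proves (A).

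The same proof applies to the extremal exterior $a=M$, $r>M=r_c$. The estimates above remain valid for $r_0>M$. The slice $t=0$ is a Cauchy surface of this exterior, because $|dr/dt|\le\Delta/r^2$ along causal curves. Hence the whole extremal exterior is also covered by a single Gaussian system.

\subsection{The limiting radius and the lifetime of the slicing}

Consider a normal geodesic that starts on the equator of $\cB$. It has $\nu=k=0$, so $w=1$ and $\eta=a\sigma$. The polar equation $\ddot y=-y(a^2+k-2y^2)$ linearizes along it to $\delta\ddot y=-a^2\delta y$. The Jacobi field produced by a displacement of $\theta_0$ is odd under the equatorial reflection, so it is a multiple of $\partial_\theta$. Therefore
\begin{equation}\label{Jeq}
J=\cos(a\sigma)\,\partial_\theta,\qquad |J|^2=\frac{(Mr-a^2)^2}{M^2-a^2} .
\end{equation}
This field vanishes at $r=r_c$, once in the white hole and once in the black hole.

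Now let $S$ be a Gaussian time on $\{r>r_1\}$ with $r_1<r_c$. Replacing $S$ by $-S$ if necessary, we take $\nabla S$ to be future-directed. Suppose that the restriction of $S$ to $\cB$ has a critical point on the equator. At that point $\nabla S$ is a unit normal to $\cB$, and an isometry generated by $\partial_t+\Omega_+\partial_\phi$ carries it to the normal of $\Sigma$. Its integral curve thus carries a nontrivial Jacobi field with two zeros in $\{r>r_1\}$. This contradicts Sec.~\ref{sec:obs}.

Such a critical point exists if $S$ is constant on $\cB$. It also exists if $S$ is invariant under $\theta\to\pi-\theta$, namely at a maximum of $S$ on the equatorial circle of $\cB$. This proves (B).

The equatorial geodesic from $\cB$ reaches its focal point at the proper time
\begin{equation}
\int_{r_c}^{r_+}\frac{r\,dr}{\sqrt{-\Delta}}=\tau_* .
\end{equation}
The integral is evaluated with $r=M+\sqrt{M^2-a^2}\cos\vartheta$, where $\vartheta$ runs from $0$ to $\pi-\arcsin(a/M)$.

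No other observer reaches $r_c$ earlier. To see this, take a point of the black hole with $r>r_c$. The curve of constant $t$, $\theta$ and $\phi$ through it is timelike and starts on $\cB$, where $\tau=0$. By the reversed Cauchy--Schwarz inequality, the Gaussian time grows along this curve at least as fast as the proper time. At the chosen point, therefore,
\begin{equation}
\tau\ge\int_r^{r_+}\frac{\rho\,dr}{\sqrt{-\Delta}}\ge\int_r^{r_+}\frac{r\,dr}{\sqrt{-\Delta}} .
\end{equation}
Letting the point approach $r_c$ along $c_p$ gives $\tau_c(p)\ge\tau_*$ for every $p$. So $(-\tau_*,\tau_*)\times\Sigma\subset\mathcal D$, while by Eq.~(\ref{Jeq}) the spatial metric degenerates at $|\tau|=\tau_*$. This proves (C).

The time $\tau_*$ decreases from $\pi M$ at $a=0$ to $\pi M/2$ as $a\to M$. The first value is the crash time used to test numerical evolutions of the Schwarzschild solution \cite{anninos}. With rotation, the slicing ends at a caustic where the spacetime curvature is finite.

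\section{Generalization (Kerr--Newman metric)}\label{sec:kn}

We turn to (D). The Kerr--Newman metric is Eq.~(\ref{kerr}) with $\Delta=r^2-2Mr+a^2+e^2$. For $0<a^2+e^2<M^2$ we have $0<r_-<r_+$, the Kruskal manifold is built as in Sec.~\ref{sec:kerr}, and Eqs.~(\ref{carter}) still hold for uncharged observers \cite{carter}.

Suppose that a Gaussian time $S$ exists on this manifold, with $\nabla S$ future-directed. Consider the integral curve of $\nabla S$ that leaves a pole of $\cB$ at $\tau=0$. Both $\partial_t$ and $\partial_\phi$ vanish at the pole. Whatever its initial velocity, the geodesic therefore has $E=L=0$, and
\begin{equation}
\rho^4\left(\frac{dr}{d\tau}\right)^2=(r_+-r)(r-r_-)(r^2+K).
\end{equation}
It enters the black hole, and $r$ decreases to $r_-$ in a finite proper time $\tau_1$. Since $\rho\ge r_->0$, the derivative of $\sqrt{r-r_-}$ is bounded. Hence
\begin{equation}\label{quad}
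r-r_-=O\!\left((\tau_1-\tau)^2\right).
\end{equation}

The Killing field $J=\partial_t+\Omega_-\partial_\phi$, which generates the inner horizon, restricts to a Jacobi field along the geodesic. It is orthogonal to the geodesic because $E=L=0$, and it vanishes at $\tau=0$. From Eq.~(\ref{kerr}),
\begin{equation}
|J|^2=\frac{-\Delta}{\rho^2}\left(1-a\Omega_-\sin^2\theta\right)^2+\frac{\Omega_-^2\sin^2\theta}{\rho^2}\left(r^2-r_-^2\right)^2 .
\end{equation}
This is positive for $r_-<r<r_+$, since $a\Omega_-<1$, and it is $O(r-r_-)$. By Eq.~(\ref{quad}), the integral of $|J|^{-2}$ diverges at $\tau_1$. This contradicts Eq.~(\ref{obs}) and proves (D).

The argument includes the Kerr case $e=0$ and the Reissner--Nordstr\"om case $a=0$. Within the subextremal family it fails only for $a=e=0$, where $r_-=0$ and the Novikov system covers the whole manifold.

\section{Conclusions}

The Novikov construction extends to every subextremal Kerr black hole. One congruence of freely falling observers, synchronized on a Cauchy surface, covers both exteriors and crosses the event horizons without caustics. Its limiting radius $a^2/M$ and its lifetime $\tau_*$ are exact, and both reduce to the Schwarzschild values when $a\to0$.

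The incompleteness found in \cite{nb} is not a consequence of separating variables, nor does it need the closed timelike curves of the analytic extension. It already occurs in the globally hyperbolic region, for every Gaussian system, as soon as the black hole has an inner horizon.

Two questions are left open. First, we have not determined the smallest radius that can be reached when equatorial symmetry is abandoned. By (A) and (D), its infimum lies between $r_-=a^2/r_+$ and $a^2/M$, which differ by a factor smaller than two. Second, for charged black holes we have proved only the obstruction (D), and not an analogue of (A).

\appendix

\section{An elementary inequality}

Let $x>1$, $0<z<1$ and $\lambda>0$. Put $\mu=1-x^{-2}$ and $\zeta=\lambda^2/z$, and take $j$ and $m$ from Eq.~(\ref{abbr}). Denoting the right side of Eq.~(\ref{Gam}) by $\Gamma_1$, we prove that
\begin{equation}\label{elem}
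\Gamma_1\left(\frac j\mu+\frac54m\right)>(1+\lambda)^2 .
\end{equation}

We use two lower bounds,
\begin{equation}
\Gamma_1\ge\frac{3+\zeta}2,\qquad \Gamma_1\ge3\mu(1+\zeta).
\end{equation}
The first holds because $\Gamma_1$ increases with $x$. For the second, write
\begin{equation}
x^2\left[\Gamma_1-3\mu(1+\zeta)\right]=\left(x^3-\frac52x^2+3\right)+\zeta\left(\frac52x^3-5x^2+3\right).
\end{equation}
On $x>0$ the two cubics have their minima at $x=5/3$ and $x=4/3$, with the positive values $37/54$ and $1/27$.

The left side of Eq.~(\ref{elem}) is therefore at least
\begin{equation}
3j(1+\zeta)+\frac58m(3+\zeta)=C_0+C_2\lambda^2 ,
\end{equation}
where
\begin{equation}
C_0=1+\frac{4-9z+35z^2}{8(1-z^2)},\qquad
C_2=1+\frac{12-27z+17z^2+8z^3}{8z(1-z^2)} .
\end{equation}
Now observe that
\begin{align}
(4-9z+35z^2)-14z&=4-23z+35z^2,\\
7(12-27z+17z^2+8z^3)-32(1-z^2)&=14z(2z-1)^2+(52-203z+207z^2).
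\end{align}
The quadratics $4-23z+35z^2$ and $52-203z+207z^2$ have discriminants $-31$ and $-1847$, so both are positive. Thus $C_0-1>7z/4$ and $C_2-1>4/(7z)$. Finally,
\begin{equation}
C_0+C_2\lambda^2-(1+\lambda)^2>\frac{7z}4-2\lambda+\frac{4\lambda^2}{7z}=\frac{(7z-4\lambda)^2}{28z}\ge0 ,
\end{equation}
which proves Eq.~(\ref{elem}).

\begin{thebibliography}{99}

\bibitem{lemaitre} G. Lema\^itre, Ann. Soc. Sci. Bruxelles A \textbf{53}, 51 (1933).

\bibitem{novikov} I. D. Novikov, dissertation, Sternberg Astronomical Institute, Moscow (1963); see C. W. Misner, K. S. Thorne and J. A. Wheeler, \emph{Gravitation} (Freeman, San Francisco, 1973), Sec.~31.4.

\bibitem{nb} M. Novello and E. Bittencourt, \emph{Gaussian coordinate systems for the Kerr metric}, arXiv:1004.3913.

\bibitem{carter} B. Carter, Phys. Rev. \textbf{174}, 1559 (1968).

\bibitem{doran} C. Doran, Phys. Rev. D \textbf{61}, 067503 (2000).

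\bibitem{natario} J. Nat\'ario, \emph{Painlev\'e--Gullstrand coordinates for the Kerr solution}, arXiv:0805.0206.

\bibitem{baines} J. Baines, T. Berry, A. Simpson and M. Visser, Class. Quantum Grav. \textbf{38}, 055001 (2021), arXiv:2008.03817.

\bibitem{bini} D. Bini, A. Geralico and R. T. Jantzen, \emph{Separable geodesic action slicing in stationary spacetimes}, arXiv:1408.5259.

\bibitem{khats} V. M. Khatsymovsky, \emph{On the Kerr metric in a synchronous reference frame}, arXiv:2101.07147.

\bibitem{sorge} F. Sorge, \emph{Kerr spacetime in Lema\^itre coordinates}, arXiv:2112.15441.

\bibitem{pi} F. Pretorius and W. Israel, Class. Quantum Grav. \textbf{15}, 2289 (1998).

\bibitem{oneill1} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity} (Academic Press, New York, 1983).

\bibitem{bl} R. H. Boyer and R. W. Lindquist, J. Math. Phys. \textbf{8}, 265 (1967).

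\bibitem{oneill2} B. O'Neill, \emph{The Geometry of Kerr Black Holes} (A K Peters, Wellesley, 1995).

\bibitem{ghw} C. G\'erard, D. H\"afner and M. Wrochna, \emph{The Unruh state for massless fermions on Kerr spacetime and its Hadamard property}, arXiv:2008.10995.

\bibitem{mino} Y. Mino, Phys. Rev. D \textbf{67}, 084027 (2003).

\bibitem{anninos} P. Anninos \emph{et al.}, \emph{Three dimensional numerical relativity: the evolution of black holes}, arXiv:gr-qc/9503025.

\end{thebibliography}

\end{document}
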